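\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\der}{\mathrm{d}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Null Ricci Walker metrics and the Bianchi identity]{Null Ricci Walker metrics, the Bianchi identity and the Fefferman-Graham equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson, Leistner, Lischewski and Nurowski showed that the Fefferman-Graham equations reduce to one quadratic equation when the conformal holonomy preserves a totally null subspace. We give a short proof of their theorem, starting from the holonomy assumption. A single rescaling produces a metric $g$ whose Ricci tensor takes values in a parallel null distribution. By the Bianchi identity, the map $h\mapsto\Ric(g+h)$ then preserves the vector space of divergence free symmetric tensors with values in this distribution, and the ambient metric is obtained by a recursion inside that space. We also correct a sign in the quadratic equation.
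\end{abstract}

\maketitle

\section{Introduction and main results}

This note gives a short proof of the main theorem of Anderson, Leistner, Lischewski and Nurowski in \cite{ALLN}. The theorem concerns the following construction of Fefferman and Graham \cite{FG}.

Let $g$ be a pseudo-Riemannian metric on a connected manifold $M$ of dimension $n\ge3$. A smooth family $h=h(\rho)$ of symmetric bilinear forms on $M$ with $h(0)=0$ defines a metric
\begin{equation}\label{ambient}
\tg=2\,\der t\,\der(\rho t)+t^2(g+h)
\end{equation}
near $\rho=0$ in $(0,\infty)\times M\times\mathbb{R}\ni(t,x,\rho)$. One calls $\tg$ an \emph{ambient metric}, and $h$ a solution of the \emph{Fefferman-Graham equations}, if
\begin{equation}\label{fg}
\Ric(\tg)=O(\rho^m),\qquad
m=\begin{cases}\infty&\text{for $n$ odd,}\\ \frac{n-2}{2}&\text{for $n$ even.}\end{cases}
\end{equation}
The letter $m$ keeps this meaning throughout. For even $n$ one may also require the coefficient of $\rho^m$ in $\Ric(\tg)|_{TM\otimes TM}$ to be trace free. Up to a nonzero constant, this coefficient is then the \emph{obstruction tensor} $\mathcal O$. The solutions constructed below meet this extra requirement.

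The result we prove is \cite[Theorem 1.1]{ALLN}.

\begin{theorem}\label{theo1}
Suppose that the conformal holonomy of $(M,[g])$ preserves a totally null subspace of dimension greater than $1$. Then, near each point of a dense open subset of $M$, there are a metric $g$ in the conformal class and a divergence free solution $h$ of the Fefferman-Graham equations \eqref{fg} such that
\begin{equation}\label{quad}
h^{kl}\nabla_k\nabla_lh_{ij}-\nabla_kh_{li}\nabla^lh^k{}_j+\mathcal A_{ij}(h)+2R_{ij}=O(\rho^m).
\end{equation}
Here $\mathcal A$ is the linear operator
\[
\mathcal A_{ij}(h)=2\rho\ddot h_{ij}+(2-n)\dot h_{ij}+2R^k{}_{ij}{}^lh_{kl}-\Box h_{ij},
\]
a dot stands for $\partial_\rho$, and $\nabla$, $\Box=\nabla^k\nabla_k$, the curvature $R_{ijkl}$ and the Ricci tensor $R_{ij}$ are those of $g$.
\end{theorem}

\begin{remark}\label{rem}
The wording differs from that of \cite{ALLN} in two places.
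\begin{enumerate}
\item In \cite{ALLN} the restriction to local metrics off a singular set is made in the discussion after the theorem. We have put it into the statement, because the global statement is false (Example \ref{exglobal}).
\item In \cite{ALLN} the second term of \eqref{quad} is printed with a plus sign. The minus sign is lost in Section 3.2 there, in the identity following the first formula for $Q^{(2)}_{ij}$, whose right-hand side should be $-\nabla_{[k}h_{l]i}\nabla^kh_j{}^l$. Example \ref{exsign} is a metric of the type considered in \cite{ALLN} for which the equation with the plus sign fails.
\end{enumerate}
\end{remark}

By the conformal holonomy we mean the holonomy of the normal connection on the standard tractor bundle \cite{BEG}. Its totally null invariant subspaces were described by Leistner \cite{Le} and Leistner and Nurowski \cite{LN2} when they are planes, and by Lischewski \cite{Li} in general. Locally on a dense open set, such a subspace yields a metric $g$ in the conformal class and a totally null distribution $\cN$ with
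\begin{enumerate}
\item[(A)] $\Im(\Ric(g))\subset\cN$,
\item[(B)] $\nabla_V\cN\subset\cN$ for all $V\in TM$.
\end{enumerate}
As in \cite{ALLN}, we call $g$ a \emph{null Ricci Walker metric}. We reprove this description in Section \ref{secscale}. Theorem \ref{theo1} then follows from the next two statements. They are global, and they contain Theorems 1.2 and 1.3 of \cite{ALLN}, the latter with the corrected sign.

\begin{theorem}\label{theo2}
For a null Ricci Walker metric $g$, the equations \eqref{fg} have a solution with $\dv h=0$ and $\Im(h)\subset\cN$ for all $\rho$. Every other solution agrees with it modulo $O(\rho^{m+1})$. If $n$ is even, then $\Im(\mathcal O)\subset\cN$.
\end{theorem}

\begin{theorem}\label{theo3}
Let $g$ be a null Ricci Walker metric, and suppose that $\dv h=0$ and $\Im(h)\subset\cN$ for all $\rho$. Then $2\Ric(\tg)$ equals the left-hand side of \eqref{quad}. In particular, \eqref{fg} and \eqref{quad} are equivalent.
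\end{theorem}

The proof in \cite{ALLN} has three parts. It quotes the description above, which is obtained in \cite{Li} from two successive rescalings adapted to two foliations. It then examines the Taylor coefficients of a general ambient metric in a five-step induction, which involves all components of \eqref{fg} and the $\rho$-derivatives of the connection of $g+h$. Finally, it expands $\Ric(g+h)$ to fourth order in $h$ using adapted frames. (That expansion also covers non-parallel distributions, which we do not consider.)

We obtain the metric $g$ from one formula and one rescaling. The remaining work is replaced by a statement in which $\rho$ does not appear. If $\cS$ is the vector space of divergence free symmetric bilinear forms with image in $\cN$, then
\begin{equation}\label{key}
h\in\cS\quad\Longrightarrow\quad\Ric(g+h)\in\cS.
\end{equation}
The condition on the image is visible in the same computation that gives \eqref{quad}, and the condition on the divergence is the contracted Bianchi identity of $g+h$. So we can construct the solution inside $\cS$, and need neither analyse a general ambient metric nor know that one exists. Apart from textbook facts, we quote only the formulas \eqref{tractor} and \eqref{rescale} for the tractor bundle and the formulas \eqref{fg1}--\eqref{fg3} for the Ricci tensor of \eqref{ambient}.

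The ansatz $h\in\cS$ is due to \cite{ALLN}. Special cases occur for pp-waves in \cite{LN1} and for Patterson-Walker metrics in \cite{HSSTZ}. For a flat metric $g$ of split signature and $\cN$ of maximal rank, $\Ric(g+h)$ was computed by Bryant \cite{Br}. Finding the scale by integration along the leaves of $\cN^\perp$ is an idea from \cite{LN2,Li}. The Bianchi identity also plays a central role in the general existence proof in \cite{FG}, and the uniqueness argument in Section \ref{secsolve} is taken from there. General results relating conformal holonomy to the ambient metric and the obstruction tensor can be found in \cite{GW,CGGH,LL,Ha}. We do not use them.

\section{From conformal holonomy to null Ricci Walker metrics}\label{secscale}

\subsection{Conventions}
We use $g$ to identify $TM$ with $T^*M$ and to move indices. The curvature is fixed by $2\nabla_{[i}\nabla_{j]}v_k=R_{ijk}{}^lv_l$ and $R_{ij}=R_{ikj}{}^k$, and the Schouten tensor $\sP$ by $\Ric(g)=(n-2)\sP+(\tr\sP)g$.

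We recall the following from \cite{BEG}. A metric $g$ in the conformal class identifies the standard tractors with triples $(\sigma,\mu,\tau)\in\mathbb R\oplus T^*M\oplus\mathbb R$. The tractor metric is the quadratic form $2\sigma\tau+|\mu|^2$, and the tractor connection is
\begin{equation}\label{tractor}
\nabla_V(\sigma,\mu,\tau)=\big(V\sigma-\mu(V),\ \nabla_V\mu+\sigma\sP(V)+\tau V,\ V\tau-\sP(V,\mu)\big).
\end{equation}
When $g$ is replaced by $\mathrm e^{2f}g$, the function $\sigma$ and the one-form $\mu$ change by
\begin{equation}\label{rescale}
(\sigma,\mu)\longmapsto \mathrm e^{f}(\sigma,\ \mu+\sigma\,\der f).
\end{equation}
Holonomy invariant subspaces correspond to parallel subbundles.

\subsection{The choice of the metric}

\begin{proposition}[\cite{Le,LN2,Li}]\label{scale}
Let $\cH$ be a parallel totally null subbundle of rank $p+1$ of the tractor bundle. Near each point of a dense open set, the conformal class contains a null Ricci Walker metric whose distribution $\cN$ has rank $p$.
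\end{proposition}

\begin{proof}
Let $M_0$ be the open set of points $x$ with $\sigma|_{\cH_x}\neq0$. It is dense. Indeed, if $\sigma$ vanished on $\cH$ over a nonempty open set, then the first component of \eqref{tractor} would force $\mu$ to vanish on $\cH$ there, and the second would then do the same for $\tau$.

A null tractor with $\sigma=1$ has the form $s_\mu=(1,\mu,-\frac12|\mu|^2)$. Hence, over $M_0$,
\[
\cW=\{\mu\in T^*M_0\mid s_\mu\in\cH\}
\]
is an affine subbundle of rank $p$. Let $\cN$ be the vector bundle of differences of its elements. It is totally null, because $0=\langle s_\mu,s_{\mu'}\rangle=-\frac12|\mu-\mu'|^2$ for $\mu,\mu'\in\cW_x$. For a local section $\mu$ of $\cW$, the tractor $\nabla_Vs_\mu+\mu(V)s_\mu$ lies in $\cH$ and has first component zero. So its second component lies in $\cN$:
\begin{equation}\label{star}
\nabla_V\mu+\mu(V)\mu-\tfrac12|\mu|^2V+\sP(V)\in\cN\qquad\text{for all }V\in TM_0.
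\end{equation}

The last three terms come from symmetric bilinear forms. Pairing \eqref{star} with $W$ and skew-symmetrising therefore gives $\der\mu(V,W)=0$ for all sections $V,W$ of $\cN^\perp$. Every local section $\nu$ of $\cN$ is a difference of two such $\mu$, so $\nu([V,W])=-\der\nu(V,W)=0$. Thus $\cN^\perp$ is involutive and $\mu$ is closed on its leaves. The Poincar\'e lemma with parameters, applied in a Frobenius chart, gives a smooth function $f$ such that $\mu+\der f$ annihilates $\cN^\perp$. This means that $\mu+\der f\in\cN$, that is, $-\der f\in\cW$.

By \eqref{rescale}, passing to $\mathrm e^{2f}g$ translates $\cW$ by $\der f$. For this metric we have $\cW=\cN$. Now \eqref{star} with $\mu=0$ gives $\Im(\sP)\subset\cN$, so that $\tr\sP=0$ and (A) holds. With an arbitrary section $\mu$ of $\cN$, it then gives (B).
\end{proof}

\section{The Ricci tensor of a null perturbation}\label{secricci}

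Let $g$ be a null Ricci Walker metric. We call an index of a tensor \emph{null} if the tensor takes values in $\cN$ in that slot. As $\cN$ is parallel and totally null, there are two rules:
\begin{itemize}
\item a null index stays null under covariant differentiation;
\item the contraction of two null indices is zero.
\end{itemize}
A symmetric bilinear form has image in $\cN$ exactly when both its indices are null, and $\cS$ is the space of such forms that are divergence free.

\begin{proposition}\label{ricci}
Let $h\in\cS$. Then $\gamma=g+h$ is a metric with the following properties.
\begin{enumerate}
\item If $u$ is symmetric and $\Im(u)\subset\cN$, then $\gamma^{-1}u=g^{-1}u$ and $\dv^\gamma u=\dv^gu$.
\item The Ricci tensor of $\gamma$ is given by
\begin{equation}\label{ric}
2\Ric(\gamma)_{ij}=2R_{ij}+2R_{kijl}h^{kl}-\Box h_{ij}+h^{kl}\nabla_k\nabla_lh_{ij}-\nabla_kh_{li}\nabla^lh^k{}_j.
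\end{equation}
\item $\Ric(\gamma)\in\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the second rule, $\gamma$ has inverse $g^{kl}-h^{kl}$, and $\gamma^{-1}u=g^{-1}u$. The Levi-Civita connection of $\gamma$ is $\nabla^\gamma_iX^k=\nabla_iX^k+C^k{}_{ij}X^j$, where
\begin{equation}\label{C}
\begin{aligned}
2C^k{}_{ij}&=(g^{kl}-h^{kl})(\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij})\\
&=\nabla_ih^k{}_j+\nabla_jh^k{}_i-\nabla^kh_{ij}+h^{kl}\nabla_lh_{ij}.
\end{aligned}
\end{equation}
In each term of the last line, every free index is null unless it is the index on $\nabla$. In particular $C^k{}_{kj}=0$ and $C^l{}_{kj}u^k{}_l=0$. Hence
\[
\nabla^\gamma_ku^k{}_j-\nabla_ku^k{}_j=C^k{}_{kl}u^l{}_j-C^l{}_{kj}u^k{}_l=0,
\]
which proves (1).

Since $C^k{}_{kj}=0$, the usual formula for the change of the Ricci tensor reads
\[
\Ric(\gamma)_{ij}=R_{ij}+\nabla_kC^k{}_{ij}-C^k{}_{il}C^l{}_{jk}.
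\]
In the product, a term survives only if $k$ is the index on $\nabla$ in one factor and $l$ is the index on $\nabla$ in the other. There are two such terms, and they are equal:
\[
4C^k{}_{il}C^l{}_{jk}=\nabla_lh^k{}_i\nabla_kh^l{}_j+\nabla^kh_{il}\nabla^lh_{jk}=2\nabla_kh_{li}\nabla^lh^k{}_j.
\]
The Ricci identity, together with $\dv h=0$ and (A), gives
\[
\nabla_k\nabla_ih^k{}_j=\nabla_i\nabla_kh^k{}_j+R_{il}h^l{}_j+R_{kijl}h^{kl}=R_{kijl}h^{kl},
\]
and this is symmetric in $i$ and $j$. So $2\nabla_kC^k{}_{ij}=2R_{kijl}h^{kl}-\Box h_{ij}+h^{kl}\nabla_k\nabla_lh_{ij}$, and (2) follows.

The index $j$ is null in every term on the right of \eqref{ric}. For the term $R_{kijl}h^{kl}$ this is seen from the last display. Thus $\Ric(\gamma)$ has image in $\cN$, and by (1) the scalar curvature of $\gamma$ vanishes. Now (1) and the contracted Bianchi identity for $\gamma$ give $\dv^g\Ric(\gamma)=\dv^\gamma\Ric(\gamma)=0$. This proves (3).
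\end{proof}

\section{The ambient metric of a null Ricci Walker metric}

\subsection{Reducing the Fefferman-Graham equations}
For an arbitrary family of metrics $\gamma=g+h(\rho)$, the Ricci tensor of \eqref{ambient} is computed in \cite[Chapter 3, equation (3.17)]{FG}. The components involving $\partial_t$ vanish, and the others are
\begin{align}
\widetilde R_{ij}&=\rho\ddot h_{ij}-\tfrac{n-2}{2}\dot h_{ij}+\Ric(\gamma)_{ij}-\rho\gamma^{kl}\dot h_{ik}\dot h_{jl}+\tfrac12(\tr_\gamma\dot h)(\rho\dot h_{ij}-\gamma_{ij}),\label{fg1}\\
\widetilde R_{i\rho}&=\tfrac12\big(\dv^\gamma\dot h-\der\tr_\gamma\dot h\big)_i,\label{fg2}\\
\widetilde R_{\rho\rho}&=-\tfrac12\tr_\gamma\ddot h+\tfrac14\gamma^{ij}\gamma^{kl}\dot h_{ik}\dot h_{jl},\label{fg3}
\end{align}
where $\gamma^{kl}$ denotes the inverse of $\gamma_{kl}$.

\begin{proof}[Proof of Theorem \ref{theo3}]
If $h(\rho)\in\cS$ for all $\rho$, then $\dot h$ and $\ddot h$ lie in $\cS$ as well. By Proposition \ref{ricci}(1), they are trace free and divergence free for $\gamma$, and $\gamma^{kl}\dot h_{ik}\dot h_{jl}=0$. So \eqref{fg2}, \eqref{fg3} and the last two terms of \eqref{fg1} vanish, leaving
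\begin{equation}\label{reduced}
\Ric(\tg)=\rho\ddot h-\tfrac{n-2}{2}\dot h+\Ric(g+h).
\end{equation}
It remains to insert \eqref{ric}.
\end{proof}

\subsection{Solving the reduced equation}\label{secsolve}

\begin{proof}[Proof of Theorem \ref{theo2}]
\emph{Existence.} Let $h$ be a family in $\cS$ with Taylor series $\sum_{r\ge1}\rho^rh^{(r)}$. The coefficient of $\rho^{r-1}$ in \eqref{reduced} vanishes if and only if
\begin{equation}\label{rec}
r\big(\tfrac n2-r\big)h^{(r)}=\text{the coefficient of $\rho^{r-1}$ in }\Ric\Big(g+\sum_{1\le s<r}\rho^sh^{(s)}\Big).
\end{equation}
Whenever $h^{(1)},\dots,h^{(r-1)}\in\cS$, Proposition \ref{ricci} shows that the Ricci tensor on the right is a polynomial in $\rho$ with values in the vector space $\cS$. Its coefficients therefore lie in $\cS$. So \eqref{rec} defines $h^{(r)}\in\cS$ recursively for all integers $1\le r\le m$.

For even $n$ we take $h=\sum_{r=1}^m\rho^rh^{(r)}$. For odd $n$ we take the sum $h=\sum_{r\ge1}\chi(\rho/\varepsilon_r)\rho^rh^{(r)}$ of Borel's lemma, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$ and the constants $\varepsilon_r>0$ decrease sufficiently fast. The cut-off functions depend only on $\rho$, so in both cases $h(\rho)\in\cS$ for all $\rho$, and $h$ solves \eqref{fg}. For even $n$, the coefficient of $\rho^m$ in \eqref{reduced} lies in $\cS$. Hence it is trace free, and $\mathcal O\in\cS$.

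\emph{Uniqueness} (not needed for Theorem \ref{theo1}). Suppose that two solutions differ by $\rho^ru+O(\rho^{r+1})$, where $1\le r\le m$. Comparing the coefficients of $\rho^{r-1}$ in \eqref{fg1} gives $(2r-n)u=(\tr_gu)g$. Taking the trace yields $\tr_gu=0$ unless $r=n$. The case $r=n$ occurs only for odd $n$, and then the coefficient of $\rho^{r-2}$ in \eqref{fg3} yields $\tr_gu=0$. Since $2r\ne n$, we get $u=0$. By induction on $r$, the solutions agree modulo $O(\rho^{m+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Take $g$ from Proposition \ref{scale} and $h$ from Theorem \ref{theo2}. Then \eqref{quad} holds by Theorem \ref{theo3}.
\end{proof}

\section{Examples}

The two examples below justify Remark \ref{rem}. They play no part in the proofs.

\begin{example}\label{exglobal}
The metric in Theorem \ref{theo1} need not exist globally. Let $M=S^1\times S^{n-1}$ with $g_0=-\der\theta^2+g_{S^{n-1}}$. This is the flat model of Lorentzian conformal geometry. Its conformal holonomy is trivial and so preserves every totally null plane in $\mathbb R^{2,n}$.

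Suppose that $g=\phi^{4/(n-2)}g_0$, with $\phi>0$ on $M$, admits an $h$ satisfying \eqref{fg} and \eqref{quad}, with either sign of the second term. At $\rho=0$, equation \eqref{quad} reads $(n-2)\dot h=2\Ric(g)$, and then \eqref{fg1} gives $\tr_g\dot h=0$. So $g$ is scalar flat, which means that $4\Box_{g_0}\phi=(n-2)^2\phi$. Integration over $M$ gives a contradiction.
\end{example}

\begin{example}\label{exsign}
On $\mathbb R^5\ni(u,v,x,y,z)$ put
\[
g_0=2\,\der u\,\der x+2\,\der v\,\der y+\der z^2,\qquad a=y\,\der u^2+x\,\der v^2,\qquad b=2\,\der u\,\der v,
\]
and let $\cN$ be spanned by $\der u$ and $\der v$. For functions $\alpha$ and $\beta$ of $z$, a direct computation, or \eqref{ric} applied to $g_0$, gives
\[
2\Ric(g_0+\alpha a+\beta b)=-\alpha_{zz}\,a-(\beta_{zz}+\alpha^2)\,b.
\]
In \eqref{C} we have $2C^k{}_{ij}\nu_k=-\nu^k\nabla_kh_{ij}$ for $\nu\in\cN$. So $\cN$ is parallel for all these metrics, and $\der u$ and $\der v$ are parallel in the directions of $\cN$. In particular, $g=g_0+z^2a$ is a null Ricci Walker metric.

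Now let $\alpha$ and $\beta$ depend on $\rho$ as well. By \eqref{reduced}, the family $g+h=g_0+\alpha a+\beta b$ defines a Ricci-flat metric $\tg$ if
\[
2\rho\ddot\alpha-3\dot\alpha=\alpha_{zz},\qquad 2\rho\ddot\beta-3\dot\beta=\beta_{zz}+\alpha^2.
\]
A solution with $h(0)=0$ is
\[
\alpha=z^2-\tfrac23\rho,\qquad\beta=-\tfrac13z^4\rho+\tfrac83z^2\rho^2+\tfrac{52}{27}\rho^3.
\]
For this $h=-\frac23\rho\,a+\beta b$ one finds $\nabla_kh_{li}\nabla^lh^k{}_j=\frac49\rho^2b_{ij}$, as only derivatives in the directions of $\cN$ contribute. The left-hand side of \eqref{quad} vanishes identically. With a plus sign in its second term it would equal $\frac89\rho^2b_{ij}$, which is not $O(\rho^\infty)$. By Theorem \ref{theo2}, every other ambient metric for $g$ gives the same Taylor series.
\end{example}

\end{document}
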